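\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\bE{\mathbf E}
\def\bP{\mathbf P}
\def\C{\mathcal C}
\def\V{\mathcal V}
\def\Q{\mathcal Q}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\title[The Neumann problem in the cone of nonnegative functions]{Differentiability of the stochastic heat equation with reflection and the Neumann problem in the cone of nonnegative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the stochastic heat equation with reflection of Nualart and Pardoux, and its Kolmogorov equation $\lambda u-Ku=f$ in the cone $\C$ of nonnegative functions of $L^2(0,1)$. We prove that the solution of the stochastic equation is almost surely Fr\'echet differentiable at any given initial datum, and that its derivative is a heat kernel killed on the contact set. This yields a Bismut--Elworthy--Li formula, and shows that for bounded Borel $f$ the function $u$ is differentiable at every point of $\C$. The Neumann condition holds in the classical sense at the zeros of $x\in\C$ that lie below a threshold of iterated logarithm type, and it fails above this threshold. For square integrable $f$ we prove maximal Sobolev regularity, in the form of an identity, and we characterize the domain of $K$ by a trace condition. This solves, for the cone $\C$, a problem raised by Da Prato and Lunardi. The corresponding $L^p$ estimate is shown to be false for large $p$.
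\end{abstract}

\maketitle

\section{Introduction}

Let $X=L^2(0,1)$, with norm $\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle$, and let $\C$ be the cone of its nonnegative elements. This paper is about the Neumann problem for
\begin{equation}\label{kolm}
\lambda u-\frac12\Tr[D^2u]-\langle Ax-DU(x),Du\rangle=f,\qquad x\in\C .
\end{equation}
Here $\lambda>0$, $A=\frac12\partial_\xi^2$ with Dirichlet conditions, and $U(x)=\int_0^1\Phi(x(\xi))\,d\xi$ with $\Phi$ convex. A function $x$ lies on a face of $\C$ when it vanishes at some $\xi\in(0,1)$, and the normal to this face is the Dirac mass at $\xi$. So the boundary condition should read
\begin{equation}\label{neu}
Du(x)(\xi)=0\quad\text{whenever } x(\xi)=0 .
\end{equation}

Equation \eqref{kolm} is the Kolmogorov equation of the stochastic heat equation with reflection
\begin{equation}\label{spde}
\left\{\begin{array}{l}
\partial_tZ=\frac12\partial_\xi^2Z-\Phi'(Z)+\dot W+\eta,\qquad Z(0)=x,\quad Z(t,0)=Z(t,1)=0,\\[1mm]
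Z\ge0,\quad \eta\ge0,\quad \int Z\,d\eta=0,
\end{array}\right.
\end{equation}
where $\dot W$ is a space-time white noise. The two are linked by
\begin{equation}\label{res}
u(x)=\int_0^\infty e^{-\lambda t}P_tf(x)\,dt,\qquad P_tf(x)=\E[f(Z^x(t))].
\end{equation}

Problem \eqref{spde} was solved by D. Nualart and E. Pardoux \cite{NP}. L. Zambotti \cite{Z01,Z02} showed that it is reversible with respect to a measure $\nu$ equivalent to the law of the Brownian excursion. He identified the Dirichlet form, so that \eqref{res} is the weak solution of \eqref{kolm}, and he found the natural boundary measure $\sigma$. Weak solutions for general log-concave measures were constructed in \cite{ASZ}.

Second order regularity and boundary conditions were then studied on more regular sets. V. Barbu, G. Da Prato and L. Tubaro \cite{BDT} considered the Ornstein--Uhlenbeck operator in smooth convex sets. G. Da Prato and A. Lunardi \cite{DL} proved maximal $W^{2,2}$ regularity and the Neumann condition, in the sense of traces, in convex sublevel sets of nondegenerate Sobolev functions. They asked for an extension to the sets of \cite{NP} and of \cite{DZ}. Open convex subsets of Banach spaces are treated in \cite{Ca}. The converse statement, that regularity and the boundary condition characterize the domain of the operator, was conjectured in \cite{BDT} and proved for half-spaces in \cite{ACF}. None of this applies to $\C$, which has empty interior and is negligible for the underlying Gaussian measure.

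We approach \eqref{kolm} through the dependence of $Z^x$ on $x$. In finite dimensions, derivatives of reflected diffusions were computed by J.-D. Deuschel and L. Zambotti \cite{DeZ} in an orthant, in terms of a killed random walk in the spirit of \cite{HS}; see \cite{An,Bu} for polyhedra and smooth domains. For \eqref{spde}, Malliavin differentiability was studied in \cite{DP}. Deterministic obstacle problems have directional derivatives \cite{Mi,Ch}, which in general are not linear in the direction. To our knowledge, differentiability of \eqref{spde} at a given initial datum, and the form of the derivative, were not known.

Our first goal is to prove that for every $x\in\C$ and $t>0$ the map $x'\mapsto Z^{x'}(t)$ is almost surely Fr\'echet differentiable at $x$. The derivative $J_t$ is the solution operator of the linearized equation with Dirichlet conditions on the contact set $\{Z^x=0\}$. As a consequence, for every bounded Borel $f$ and every $x\in\C$,
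\begin{equation}\label{bel}
\langle DP_tf(x),h\rangle=\frac1t\,\E\Big[f(Z^x(t))\int_0^t\langle J_sh,dW(s)\rangle\Big],\qquad h\in X .
\end{equation}
Our second goal is to solve the Neumann problem, both in $L^2(\C,\nu)$ and pointwise.

The paper is organized as follows. Section 2 recalls the known facts and represents the solutions along backward Brownian paths, as is customary for obstacle problems \cite{EK}.

Section 3 contains the differentiability results, Theorems \ref{T:flow} and \ref{T:bel}. The difficulty is that a path could touch the contact set at points that an arbitrarily small perturbation removes. We exclude this for a constant forcing term, by monotonicity and the Cameron--Martin theorem; the argument is akin to the proof that Gaussian processes have unique maximizers \cite{KP}. We then show that, after a short time, a small constant forcing dominates every sufficiently small change of the initial datum.

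Section 4 deals with \eqref{kolm}. By Theorem \ref{T:dom}, the domain of the generator $K$ in $L^2(\C,\nu)$ consists exactly of the $W^{2,2}$ functions whose gradient belongs to $L^2(\C,\nu;H^1_0(0,1))$ and satisfies \eqref{neu} $\sigma$-a.e. For such functions
\begin{equation}\label{boch}
4\int_\C(Ku)^2d\nu=\int_\C\Big(\|D^2u\|_{\mathcal L_2}^2+\|\partial_\xi Du\|^2+2\langle\Phi''(x)Du,Du\rangle\Big)d\nu ,
\end{equation}
with no boundary term. For bounded $f$, Theorem \ref{T:point} shows that \eqref{neu} holds in the classical sense if, at distance $\ell$ from $\xi$, the function $x$ lies below a small multiple of $\sqrt{\ell\log\log(1/\ell)}$. It fails if $x$ lies above a large multiple of the same quantity. Such steep zeros also destroy maximal $L^p$ regularity for large $p$ (Theorem \ref{T:Lp}). Section 5 gives applications to Hamilton--Jacobi equations and to the spectral gap.

Our method rests on the comparison principle. It does not cover the Cahn--Hilliard equation of \cite{DZ}, which is the other example in the question of \cite{DL}. We also leave open the exact range of $p$ for which maximal regularity holds.

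\section{Notation and preliminaries}

We assume the following throughout. Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $\Phi$.

\begin{Hypothesis}
$\Phi\in C^2(\R)$ is bounded from below, and $0\le\Phi''\le b$ for some $b$.
\end{Hypothesis}

We set $e_k(\xi)=\sqrt2\sin k\pi\xi$ and $a_k=k^2\pi^2/2$, so that $Ae_k=-a_ke_k$. The kernel $p_t$ of $e^{tA}$ is bounded by $t^{-1/2}$, and $\|e^{tA}h\|_\infty\le t^{-1/4}\|h\|$. The space of continuous $x\in\C$ that vanish at $0$ and $1$, with the sup norm, is denoted by $\C_0$, and $B_b(\C)$ is the space of bounded Borel functions.

Since $\C$ has no interior, derivatives are taken relative to $\C$. A function $u$ is \emph{differentiable} at $x\in\C$ if there is $Du(x)\in X$ such that
$$u(x')-u(x)=\langle Du(x),x'-x\rangle+o(\|x'-x\|)\quad\text{as }x'\to x\text{ in }\C .$$
The vector $Du(x)$ is unique, because $\C-\C=X$.

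\subsection{The equation with reflection}

Let $w(t)=\int_0^te^{(t-s)A}dW(s)$. This is a continuous Gaussian field that vanishes for $t=0$ and for $\xi\in\{0,1\}$, and its increments have variance at most $C(|t-t'|^{1/2}+|\xi-\xi'|)$. Dudley's bound and Gaussian concentration give
\begin{equation}\label{gauss}
\P\Big(\sup_{s\le\ell^2,\ |\xi'-\xi|\le\ell}|w(s,\xi')|>(C+r)\ell^{1/2}\Big)\le e^{-cr^2},\qquad r>0 .
\end{equation}

We shall add to \eqref{spde} a bounded Borel forcing term $g(t,\xi)$. By \cite{NP} (see also \cite{Z17}), for every $x\in\C_0$ and every path $w$ there is a unique pair $(Z,\eta)$ with the following properties: $Z:[0,\infty)\to\C_0$ is continuous, $\eta$ is a nonnegative measure on $(0,\infty)\times(0,1)$, $\int Z\,d\eta=0$, and
\begin{equation}\label{mild}
\begin{gathered}
Z(t)=e^{tA}x+w(t)+\int_0^te^{(t-s)A}\big(g-\Phi'(Z)\big)(s)\,ds+z(t),\\
z(t,\xi)=\int_{(0,t)\times(0,1)}p_{t-s}(\xi,\xi')\,\eta(ds,d\xi').
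\end{gathered}
\end{equation}
(The weak formulation gives \eqref{mild} at time $t-\delta$ after $e^{\delta A}$ is applied; then let $\delta\downarrow0$.) We write $Z^{x,g}$ for the solution, and $Z^x=Z^{x,0}$. It is a nonanticipating function of the noise, and the forcing acts as a translation of the noise. Lemma \ref{L:comp} below shows that $Z^{x,g}$ is nondecreasing in $x$ and $g$, and that
\begin{equation}\label{contr}
|Z^{x',g'}(t)-Z^{x,g}(t)|\le e^{tA}|x'-x|+t\|g'-g\|_\infty .
\end{equation}
By \eqref{contr} the definition extends to every $x\in\C$. The extension is continuous with values in $X$ for $t\geq0$ and with values in $\C_0$ for $t>0$, and it solves the equation on each interval $[\delta,\infty)$.

\subsection{Sobolev spaces}

Let $\nu_0$ be the law of the normalized Brownian excursion, that is, of the modulus of a three dimensional Brownian bridge. Let $\nu_0^\xi$ be the law of two independent excursions, on $[0,\xi]$ and on $[\xi,1]$, joined together. With $c_U=\int e^{-2U}d\nu_0$ we set
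$$\nu(dx)=\frac{e^{-2U(x)}}{c_U}\nu_0(dx),\qquad
\sigma(dx,d\xi)=\frac{e^{-2U(x)}}{2c_U\sqrt{2\pi\xi^3(1-\xi)^3}}\,\nu_0^\xi(dx)\,d\xi .$$
The measure $\sigma$ is carried by $\Gamma=\{(x,\xi)\in\C_0\times(0,1):x(\xi)=0\}$. As usual $\mathcal{FC}^1_b$ denotes the cylindrical functions of class $C^1_b$.

\begin{Theorem}[\cite{Z01,Z02}]\label{T:Z}
The process $Z$ is reversible with respect to $\nu$. The gradient $D:\mathcal{FC}^1_b\to L^2(\C,\nu;X)$ is closable in $L^2(\C,\nu)$. If $W^{1,2}(\C,\nu)$ is the domain of its closure, the Dirichlet form of $Z$ is $\mathcal E(u,v)=\frac12\int\langle Du,Dv\rangle d\nu$ on $W^{1,2}(\C,\nu)$. If $Z(0)$ has law $\nu$, then for every Borel $F\ge0$
\begin{equation}\label{revuz}
\E\int F(s,Z(s),\xi)\,\eta(ds,d\xi)=\int_0^\infty ds\int_\Gamma F(s,x,\xi)\,\sigma(dx,d\xi).
\end{equation}
\end{Theorem}

Let $K$ be the self-adjoint operator associated to $\mathcal E$. For $f\in L^2(\C,\nu)$, the weak solution of the Neumann problem is $u=(\lambda-K)^{-1}f$.

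Put $\bar\nu=\nu\otimes d\xi$. A vector field $F=\sum_kF_ke_k\in L^2(\C,\nu;X)$ is identified with the function $F(x,\xi)$ in $L^2(\bar\nu)$. Let $\V$ be the Hilbert space of the fields such that $F_k\in W^{1,2}(\C,\nu)$ for all $k$ and
$$\Q(F)=\sum_k\Big(\mathcal E(F_k,F_k)+a_k\int F_k^2\,d\nu\Big)=\frac12\int_\C\big(\|DF\|_{\mathcal L_2}^2+\|\partial_\xi F\|^2\big)d\nu<\infty ,$$
where $\mathcal L_2$ refers to the Hilbert--Schmidt norm. Finite sums with $F_k\in\mathcal{FC}^1_b$ are called \emph{cylindrical fields}; they are dense in $\V$. We define second order regularity by iterating the closed gradient. Thus $Du\in\V$ is our version of the condition $u\in W^{2,2}\cap W^{1,2}_{-1/2}$ of \cite{DL}, where these spaces are defined as completions.

Under $\nu_0$, given the path outside a compact subinterval of $(0,1)$, the remaining part is a Brownian bridge conditioned to stay positive. So, by the Cameron--Martin formula, the translate of $\nu_0$ by a nonnegative $h\in C_c^\infty(0,1)$ has density
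\begin{equation}\label{shift}
\varrho_h(x)=\one_\C(x-h)\exp\big(-\langle h'',x\rangle-\tfrac12\|h'\|^2\big)
\end{equation}
with respect to $\nu_0$.

\begin{Lemma}\label{L:grad}
If $u\in W^{1,2}(\C,\nu)$ has a version that is differentiable on $\C$, then its pointwise gradient and its Sobolev gradient agree $\nu$-a.e.
\end{Lemma}
\begin{proof}
Let $h$ be as above. By \eqref{shift}, the translates of $\nu$ by $rh$, $0\le r\le1$, have densities bounded by $C_he^{C_h\|x\|}\in L^2(\C,\nu)$. Hence the identity $u(x+\eps h)-u(x)=\int_0^\eps\langle Du(x+rh),h\rangle dr$ passes from $\mathcal{FC}^1_b$ to $W^{1,2}(\C,\nu)$. By the same bound and the density of bounded continuous functions in $L^2$, the difference quotients converge in $L^1(\C,\nu)$ to $\langle Du,h\rangle$, with $Du$ the Sobolev gradient. The admissible $h$ span a dense subspace of $X$.
\end{proof}

\subsection{Solutions along backward Brownian paths}

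Let $\gamma$ be a Brownian motion independent of $W$, stopped at its exit time $\zeta$ from $(0,1)$. We denote by $\bP_\xi$ its law when $\gamma_0=\xi$, and we put $\bP=\int_0^1\bP_\xi\,d\xi$. Initial data and forcing terms are set to $0$ at $\xi\in\{0,1\}$. Given $t>0$, a function $v$ and a solution $Z$, we write
$$\hat v_s=v(t-s,\gamma_s),\qquad \theta(Z)=\inf\{s\in[0,t):\hat Z_s=0\},$$
with $\inf\emptyset=t$. Note that $\theta(Z)\le\zeta$. In the next two lemmas $w$ is frozen, and martingales refer to the filtration of $\gamma$.

\begin{Lemma}\label{L:L}
Let $x\in\C_0$ and let $z$ be as in \eqref{mild}. There is a continuous nondecreasing process $L$ on $[0,t]$, null at $0$ and constant after $\zeta$, such that $\hat z+L$ is a $\bP_\xi$-martingale. Moreover $\bE_\xi L_t^2\le2\sup_{s\le t}\|z(s)\|_\infty^2$, and for every bounded continuous $\phi$
\begin{equation}\label{occ}
\bE_\xi\int_0^t\hat\phi_s\,dL_s=\int_{(0,t)\times(0,1)}\phi(s,\xi')\,p_{t-s}(\xi,\xi')\,\eta(ds,d\xi').
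\end{equation}
In particular $L$ increases only when $\hat Z=0$.
\end{Lemma}
\begin{proof}
By \eqref{mild}, $z$ is continuous, and $\hat z$ is a bounded continuous supermartingale with $\hat z_t=0$. Let $L$ be its increasing part in the Doob--Meyer decomposition. The energy formula $\bE_\xi L_t^2=2\bE_\xi\int_0^t\hat z\,dL$ gives the bound. For a partition $(s_i)$ of $[0,t]$, the Markov property shows that $\bE_\xi[\hat\phi_{s_i}(L_{s_{i+1}}-L_{s_i})]$ is the integral with respect to $\eta(ds,d\xi')$, over $t-s_{i+1}\le s<t-s_i$, of
$$\int_0^1p_{s_i}(\xi,\xi'')\,\phi(t-s_i,\xi'')\,p_{t-s_i-s}(\xi'',\xi')\,d\xi'' .$$
This function is bounded by $\|\phi\|_\infty p_{t-s}(\xi,\xi')$, and it tends to $\phi(s,\xi')p_{t-s}(\xi,\xi')$ as the mesh goes to $0$. So \eqref{occ} follows by dominated convergence. For the last assertion take $\phi=Z$.
\end{proof}

\begin{Lemma}\label{L:comp}
Let $x,x'\in\C$, $Z=Z^{x,g}$, $Z'=Z^{x',g'}$ and $d=Z'-Z$. Set
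$$\Pi_s=\exp\Big(-\int_0^s\!\int_0^1\Phi''(\hat Z_r+a\hat d_r)\,da\,dr\Big),\qquad
I(\rho)=\bE_\xi\Big[\Pi_t\,(x'-x)(\gamma_t)\one_{\{\rho=t\}}+\int_0^\rho\Pi_s(\hat g'_s-\hat g_s)\,ds\Big].$$
Then $I(\theta(Z))\le d(t,\xi)\le I(\theta(Z'))$.
\end{Lemma}
\begin{proof}
Let first $x,x'\in\C_0$. The term $w$ cancels in $d$. So \eqref{mild}, Lemma \ref{L:L} and the product rule show that
\begin{equation}\label{mart}
N_s=\Pi_s\hat d_s+\int_0^s\Pi_r(\hat g'_r-\hat g_r)\,dr+\int_0^s\Pi_r\,(dL'_r-dL_r)
\end{equation}
is a martingale. Stop it at $\theta=\theta(Z)$. We have $L_\theta=0$ and $dL'\ge0$, and $\hat d_\theta=\hat Z'_\theta\ge0$ if $\theta<t$. This gives the first inequality, and the second one is symmetric. Monotonicity and \eqref{contr} follow for data in $\C_0$.

For $x,x'\in\C$ apply the result on $[\delta,t]$ and let $\delta\downarrow0$. The passage to the limit is justified because $d(\delta)\to x'-x$ in $X$, so that $d(\delta,\gamma_{t-\delta})\to(x'-x)(\gamma_t)$ in $L^1(\bP_\xi)$.
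\end{proof}

We also need some bounds for $t\le1$. For $x=0$ the process $\hat Z-\hat w-\int_0^{\cdot\wedge\zeta}\Phi'(\hat Z)\,ds+L$ is a martingale. Stopping it at $\theta(Z)$ gives $Z^0(t,\xi)\le2\bE_\xi\sup_s|\hat w_s|+|\Phi'(0)|t$. Cover the range of $\gamma$ by intervals of length $\sqrt t$, and use \eqref{gauss} and \eqref{contr}. We obtain
\begin{equation}\label{mean}
\E Z^x(t)\le e^{tA}x+Ct^{1/4},\qquad x\in\C,\ t\le1 .
\end{equation}
The same bound for $Z^0$, together with \eqref{contr} and with $z\ge0$ in \eqref{mild}, yields
\begin{equation}\label{path}
(1-bt)e^{tA}x+w(t)-\Xi t\le Z^x(t)\le e^{tA}x+\Xi,\qquad \Xi=C\Big(1+\sup_{[0,1]^2}|w|\Big).
\end{equation}

\section{Differentiability with respect to the initial datum}

In this section $x\in\C$ and $t>0$ are fixed, $Z=Z^x$ and $\theta=\theta(Z)$. For $\alpha>0$, $Z^\alpha=Z^{x,\alpha}$ is the solution with constant forcing $\alpha$.

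\subsection{Stability of the contact set}

\begin{Proposition}\label{P:strict}
The following statements hold $\P\otimes\bP$-a.s.
\begin{itemize}
\item[(i)] $\theta(Z^\alpha)\downarrow\theta$ as $\alpha\downarrow0$.
\item[(ii)] If $x\in\C_0$, the support of $dL$ in $[0,t\wedge\zeta)$ is the whole set $\{s<t\wedge\zeta:\hat Z_s=0\}$.
\end{itemize}
\end{Proposition}
\begin{proof}
For $0\le q<t$ let $\theta_q^\alpha$ be the first zero of $\hat Z^\alpha$ in $[q,t)$, or $t$ if there is none, and let $\theta_q=\theta_q^0$. By monotonicity $\theta_q^\alpha$ is nondecreasing in $\alpha\ge0$. On the other hand, $\theta^\alpha_q$ is the functional $\theta_q$ evaluated at the noise $\dot W+\alpha\one_{[0,t]}$. By the Cameron--Martin theorem the law of this noise tends to the law of $\dot W$ in total variation as $\alpha\to0$. Hence $\E\bE\theta_q^\alpha\to\E\bE\theta_q$, and so $\theta_q^\alpha\downarrow\theta_q$ a.s. The case $q=0$ is (i).

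To prove (ii), work on $\{q<\zeta\}$ and set $\rho_q=\inf\{s>q:L_s>L_q\}\wedge t\wedge\zeta$. Then $\rho_q\ge\theta_q$ by Lemma \ref{L:L}. Consider the martingale \eqref{mart} with $Z'=Z^\alpha$, so that $d\ge0$ and $d(0)=0$. On $[q,\rho_q]$ the process $L$ is constant. On $[q,\theta_q^\alpha]$ the process $L'$ is constant, and $\hat d$ vanishes at $\theta_q^\alpha$. Optional stopping on these two intervals gives
$$\alpha\,\bE\Big[\one_{\{q<\zeta\}}\int_q^{\rho_q}\Pi_s\,ds\Big]\le\bE\big[\one_{\{q<\zeta\}}\Pi_q\hat d_q\big]\le\alpha\,\bE\Big[\one_{\{q<\zeta\}}\int_q^{\theta_q^\alpha}\Pi_s\,ds\Big].$$
Since $e^{-bt}\le\Pi_s\le1$, we deduce that $e^{-bt}\bE[\one_{\{q<\zeta\}}(\rho_q-\theta_q)]\le\bE[\theta_q^\alpha-\theta_q]$, and the right hand side tends to $0$. So a.s. $\rho_q=\theta_q$ for all rational $q<t\wedge\zeta$. Every zero $s<t\wedge\zeta$ of $\hat Z$ is a limit of times $\theta_q\in[q,s]$. These times belong to the support of $dL$, which is closed.
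\end{proof}

The next lemma reduces general perturbations to constant ones.

\begin{Lemma}\label{L:dom}
Let $\alpha,\delta>0$ and $x'\in\C$. If $\|g\|_\infty\le\alpha/2$ and $\|x'-x\|\le\alpha\delta^{5/4}/5$, then $Z^{x',g}(s)\le Z^\alpha(s)$ for all $s\ge\delta$.
\end{Lemma}
\begin{proof}
Let $d=Z^{x',g}-Z^\alpha$. By monotonicity and \eqref{contr}, $d(\delta/2)\le(\delta/2)^{-1/4}\|x'-x\|\le\alpha\delta/4$. Apply the upper bound of Lemma \ref{L:comp} on $[\delta/2,s]$, whose length $T$ is at least $\delta/2$, and call $\theta'$ the corresponding hitting time. Since $g-\alpha\le-\alpha/2$ and $\Pi$ is nonincreasing,
$$d(s,\xi)\le\Big(\frac{\alpha\delta}4-\frac{\alpha T}2\Big)\bE_\xi\big[\Pi_T\one_{\{\theta'=T\}}\big]\le0 .\qedhere$$
\end{proof}

\subsection{The derivative of the solution}

For $0\le s<t$ and $h\in X$ define
$$J_{s,t}h(\xi)=\bE_\xi\Big[h(\gamma_{t-s})\exp\Big(-\int_0^{t-s}\Phi''(\hat Z_r)\,dr\Big)\one_{\{\theta\ge t-s\}}\Big],\qquad J_t=J_t^x=J_{0,t}.$$
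This is the Feynman--Kac solution at time $t$ of $\partial_tv=\frac12\partial_\xi^2v-\Phi''(Z)v$, $v(s)=h$, with Dirichlet conditions on $\{Z=0\}$. We have $|J_{s,t}h|\le e^{(t-s)A}|h|$, and $J_{s,t}J_s=J_t$ by the Markov property. Time reversal of the killed Brownian motion gives
\begin{equation}\label{adj}
\begin{gathered}
J_t^*k(\xi)=\bE_\xi\Big[k(\gamma_t)\exp\Big(-\int_0^t\Phi''(Z(s,\gamma_s))\,ds\Big)\one_{\{\tau>t\}}\Big],\\
\tau=\inf\{s>0:Z(s,\gamma_s)=0\}.
\end{gathered}
\end{equation}

\begin{Theorem}\label{T:flow}
Let $x\in\C$ and $t>0$. With probability one,
$$\Big\|Z^{x',g}(t)-Z^x(t)-J_t(x'-x)-\int_0^tJ_{s,t}\,g(s)\,ds\Big\|=o\big(\|x'-x\|+\|g\|_\infty\big)$$
as $x'\to x$ in $\C$ and $\|g\|_\infty\to0$. If $x>0$ a.e., then with probability one $J_t^{x'}\to J_t^x$ in the Hilbert--Schmidt norm as $x'\to x$ in $\C$.
\end{Theorem}
\begin{proof}
Fix a path $w$ for which Proposition \ref{P:strict}(i) holds $\bP$-a.s. Let $x_n\to x$ in $\C$ and $\|g_n\|_\infty\to0$. Put $h_n=x_n-x$, $Z^n=Z^{x_n,g_n}$ and $\theta_n=\theta(Z^n)$. It is enough to prove the assertions along a subsequence.

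\smallskip
\noindent\emph{First step: convergence of the hitting times.} The process $(e^{(t-s)A}|h_n|)(\gamma_s)$ is a $\bP$-martingale whose terminal value has $L^2$ norm at most $\|h_n\|$. By \eqref{contr} and Doob's inequality we may assume that $\bP$-a.s.
\begin{equation}\label{unif}
\sup_{s<t}|\hat Z^n_s-\hat Z_s|\to0 .
\end{equation}
Since $\hat Z$ is continuous and positive on $[0,\theta)$, it follows that $\liminf\theta_n\ge\theta$.

Suppose that $\theta<t$. By Proposition \ref{P:strict}(i), for small $\alpha$ and $\delta$ we have $\theta(Z^\alpha)<t-\delta$. By Lemma \ref{L:dom}, $\theta_n\le\theta(Z^\alpha)$ for large $n$. Letting $\alpha\downarrow0$ we see that $\theta_n\to\theta$, and in particular $\theta_n<t$ eventually.

Suppose instead that $\theta=t$. Then $\theta_n\to t$. By martingale convergence, $(e^{(t-s)A}x)(\gamma_s)\to x(\gamma_t)$ as $s\uparrow t$. If $x(\gamma_t)>0$, then \eqref{path} gives $\inf_{s<t}\hat Z_s>0$, and \eqref{unif} gives $\theta_n=t$ eventually. Summing up, $\bP$-a.s.
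\begin{equation}\label{three}
\theta_n\to\theta,\qquad \Psi_n^+:=\one_{\{\theta<t=\theta_n\}}\to0,\qquad \Psi_n^-:=\one_{\{\theta_n<t=\theta,\ x(\gamma_t)>0\}}\to0 .
\end{equation}

\smallskip
\noindent\emph{Second step: conclusion.} For a bounded functional $\Psi$ of $\gamma$ let $T[\Psi]h(\xi)=\bE_\xi[\Psi h(\gamma_t)]$. The kernel of $T[\Psi]$ is $p_t(\xi,\xi')\bE_\xi[\Psi\,|\,\gamma_t=\xi']$, hence
\begin{equation}\label{HS}
\|T[\Psi]\|_{\mathcal L_2}^2\le t^{-1/2}\,\bE[\Psi^2].
\end{equation}
Let $I_n$ and $\Pi^n$ be as in Lemma \ref{L:comp}, with $Z'=Z^n$. Since $x_n\ge0$, the negative part $h_n^-$ vanishes where $x=0$. Therefore
$$0\le Z^n(t,\xi)-Z(t,\xi)-I_n(\theta)\le I_n(\theta_n)-I_n(\theta)\le T[\Psi_n^+]h_n^+(\xi)+T[\Psi_n^-]h_n^-(\xi)+\|g_n\|_\infty\bE_\xi|\theta_n-\theta| .$$
By \eqref{three} and \eqref{HS} the norm of the right hand side is $o(\|h_n\|+\|g_n\|_\infty)$. The linear term in the statement is obtained from $I_n(\theta)$ by replacing $\Pi^n_s$ with $\exp(-\int_0^s\Phi''(\hat Z_r)\,dr)$. By \eqref{unif} and dominated convergence, the difference of these weights tends to $0$ uniformly in $s$, $\bP$-a.s. Using \eqref{HS} again we obtain the first assertion.

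If $x>0$ a.e., then $x(\gamma_t)>0$ a.s. on $\{\theta=t\}$. So \eqref{three} gives $\one_{\{\theta_n=t\}}\to\one_{\{\theta=t\}}$, and the second assertion follows from \eqref{HS}.
\end{proof}

\subsection{The derivative of the transition semigroup}

\begin{Theorem}\label{T:bel}
Let $f\in B_b(\C)$ and $t>0$. Then $P_tf$ is differentiable at every $x\in\C$, formula \eqref{bel} holds, and $\|DP_tf\|\le t^{-1/2}\|f\|_\infty$. The gradient is continuous at every $x$ that is positive a.e. If in addition $f$ is Lipschitz continuous and differentiable on $\C$, then
\begin{equation}\label{chain}
DP_tf(x)=\E\big[J_t^*Df(Z^x(t))\big].
\end{equation}
\end{Theorem}
\begin{proof}
For Lipschitz and differentiable $f$, differentiability of $P_tf$ and \eqref{chain} follow from Theorem \ref{T:flow}, \eqref{contr} and dominated convergence. For $f\in C^1_b(X)$ the continuity assertion follows in the same way.

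Let $f\in C_b^1(X)$ and $h\in L^\infty(0,1)$. We use Bismut's variation, as in \cite{EL,DeZ}. The forcing $g(s)=J_sh$ is bounded and adapted, so that by Girsanov's theorem
$$\E\Big[f(Z^{x,\eps g}(t))\exp\Big(-\eps\int_0^t\langle g,dW\rangle-\frac{\eps^2}2\int_0^t\|g\|^2ds\Big)\Big]$$
does not depend on $\eps$. By Theorem \ref{T:flow}, the derivative of $Z^{x,\eps g}(t)$ at $\eps=0$ is $\int_0^tJ_{s,t}J_sh\,ds=tJ_th$. Differentiating and using \eqref{chain} we get \eqref{bel}, which extends to all $h\in X$ by density.

For $\varphi\in B_b(\C)$ let $G\varphi(x)\in X$ be defined by the right hand side of \eqref{bel}, with $\varphi$ in place of $f$. Then $\|G\varphi(x)\|^2\le P_t(\varphi^2)(x)/t$. Integrating along a segment we obtain, for $\varphi\in C^1_b(X)$,
\begin{equation}\label{seg}
|P_t\varphi(x')-P_t\varphi(x)|^2\le\frac{\|x'-x\|^2}t\int_0^1P_t(\varphi^2)(x+r(x'-x))\,dr .
\end{equation}
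Since $C_b^1(X)$ is dense in $L^2$ of any finite Borel measure, \eqref{seg} holds for all $\varphi\in B_b(\C)$. In particular $P_t$ maps $B_b(\C)$ into the Lipschitz functions.

Now let $f\in B_b(\C)$ and $x\in\C$. Write $f=f_n+\varphi_n$ with $f_n\in C^1_b(X)$ and $\eps_n^2:=P_t(\varphi_n^2)(x)/t\to0$. By \eqref{seg} and the continuity of $P_t(\varphi_n^2)$,
$$\limsup_{x'\to x}\frac{|P_tf(x')-P_tf(x)-\langle Gf(x),x'-x\rangle|}{\|x'-x\|}\le2\eps_n .$$
So $DP_tf(x)=Gf(x)$. If $x>0$ a.e., the same decomposition gives $\limsup_{x'\to x}\|Gf(x')-Gf(x)\|\le2\eps_n$.
\end{proof}

Consequently, for $f\in B_b(\C)$ the function \eqref{res} is differentiable on the whole of $\C$, with
\begin{equation}\label{resgrad}
Du=\int_0^\infty e^{-\lambda t}DP_tf\,dt,\qquad \|Du(x)\|\le\sqrt{\pi/\lambda}\,\|f\|_\infty .
\end{equation}

\section{The Neumann problem}\label{S:neu}

\subsection{Regularity of weak solutions}

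Consider the process $Y_s=(Z(s),\gamma_s)$ in $\C_0\times(0,1)$, with lifetime $\zeta$. It has continuous paths, and by \eqref{contr} it is a Feller process, hence a Borel right process. It is symmetric with respect to $\bar\nu$, and its Dirichlet form is $(\Q,\V)$. We use the following general facts \cite[\S\S1.5, 3.1, 3.3]{CF}.

Each $F\in\V$ has a quasi-continuous version $\tilde F$, and $s\mapsto\tilde F(Y_s)$ is a.s. continuous on $[0,\zeta)$. If $F_n\to F$ in $\V$, a subsequence of $\tilde F_n(Y_s)$ converges a.s. to $\tilde F(Y_s)$, uniformly on bounded intervals. A set has zero capacity if and only if it is a.s. not hit by $Y$ started from $\bar\nu$. Finally, the process killed on the closed set $\Gamma$ has the Dirichlet form $\Q$ restricted to
$$\V_0=\{F\in\V:\tilde F=0\text{ quasi-everywhere on }\Gamma\}.$$
It follows that the semigroup
$$S_tF(x,\xi)=\E\bE_\xi\Big[F(Z^x(t),\gamma_t)\exp\Big(-\int_0^t\Phi''(Z^x(s,\gamma_s))\,ds\Big)\one_{\{\tau>t\}}\Big]$$
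is associated to the form $\Q_\Phi(F)=\Q(F)+\int\Phi''(x(\xi))F^2\,d\bar\nu$ with domain $\V_0$.

We first construct traces, and show that they describe $\V_0$. Let $\kappa=\int_0^1e^{sA}1\,ds$, which is positive in $(0,1)$.

\begin{Proposition}\label{P:trace}
The restriction of cylindrical fields to $\Gamma$ extends to a bounded operator $\tr:\V\to L^1(\Gamma,\kappa\sigma)$. Its kernel is $\V_0$.
\end{Proposition}
\begin{proof}
Let $Z(0)$ have law $\nu$, take $t=1$, and let $\gamma$ have law $\bP$. By reversibility, $\hat Y_s=(Z(1-s),\gamma_s)$, $0\le s\le1$, is distributed as $Y$ started from $\bar\nu$. We take the process $L$ of Lemma \ref{L:L} on the product space, adding $Z(0)$ and $W$ to the initial $\sigma$-field. By that lemma, \eqref{mild} and \eqref{path}, $\E\bE L_1^2<\infty$. By \eqref{occ} and \eqref{revuz}, every cylindrical field satisfies
\begin{equation}\label{camp}
\E\bE\int_0^1|F(\hat Y_s)|\,dL_s=\int_\Gamma|F|\,\kappa\,d\sigma .
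\end{equation}
Moreover
\begin{equation}\label{LZ}
\E\bE\sup_{s\le1}|F(\hat Y_s)|^2\le C\Q(F).
\end{equation}
To see this, regard $F$ as a $2$-periodic function of $\xi$ and replace $\gamma$ by a Brownian motion on $\R/2\mathbb Z$. The resulting diffusion is conservative and symmetric, and \eqref{LZ} follows from the Lyons--Zheng decomposition \cite[\S5.7]{FOT} and Doob's inequality.

By \eqref{camp}, \eqref{LZ} and the Cauchy--Schwarz inequality, the restriction map is bounded. Passing to the limit, \eqref{camp} holds for all $F\in\V$, with $\tilde F$ on the left and $\tr F$ on the right. So $\tr F=0$ if and only if, almost surely, the continuous function $\tilde F(\hat Y_s)$ vanishes on the support of $dL$ in $[0,1\wedge\zeta)$. By Proposition \ref{P:strict}(ii), this support is the set of all times at which $\hat Y_s\in\Gamma$. Thus $\tr F=0$ if and only if $\Gamma\cap\{\tilde F\ne0\}$ is a.s. not hit during a unit time interval. Since $\bar\nu$ is subinvariant, this means that the set is never hit, that is, $F\in\V_0$.
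\end{proof}

\begin{Theorem}\label{T:dom}
We have
$$D(K)=\{u\in W^{1,2}(\C,\nu):\ Du\in\V,\ \ \tr Du=0\ \ \sigma\text{-a.e.}\},$$
and \eqref{boch} holds for every $u\in D(K)$. In particular, for $\lambda>0$ and $f\in L^2(\C,\nu)$ the weak solution of \eqref{kolm} satisfies \eqref{neu} in the sense of traces, and
$$\int_\C\big(\|D^2u\|_{\mathcal L_2}^2+\|\partial_\xi Du\|^2\big)\,d\nu\le4\int_\C f^2d\nu .$$
\end{Theorem}
\begin{proof}
By \eqref{chain}, \eqref{adj} and Lemma \ref{L:grad},
\begin{equation}\label{inter}
DP_tu=S_tDu
\end{equation}
for $u\in\mathcal{FC}^1_b$, and then by density for all $u\in W^{1,2}(\C,\nu)$. Hence
$$\frac1t\int(Du-S_tDu)\,Du\,d\bar\nu=\frac2t\,\mathcal E(u-P_tu,u).$$
Let $t\downarrow0$ and apply the spectral theorem to both sides. The left hand side increases to $\Q_\Phi(Du)$ if $Du\in\V_0$, and to $+\infty$ otherwise. The right hand side increases to $2\int(Ku)^2d\nu$ if $u\in D(K)$, and to $+\infty$ otherwise. With Proposition \ref{P:trace} this gives the description of $D(K)$ and \eqref{boch}. The last estimate holds because $K(\lambda-K)^{-1}$ is a contraction.
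\end{proof}

\subsection{The Neumann boundary condition at individual points}

We write $\bar\P_{x,\xi}=\P\otimes\bP_\xi$ when $Z=Z^x$, and $q(t,x,\xi)=\bar\P_{x,\xi}(\tau>t)$. For $f\in B_b(\C)$ we apply \eqref{chain} to $P_{t/2}f$ and use \eqref{adj}. This defines $DP_tf(x)(\xi)$, and through \eqref{resgrad} also $Du(x)(\xi)$, for every $x$ and $\xi$. The Cauchy--Schwarz inequality and Theorem \ref{T:bel} give
\begin{equation}\label{ptw}
|Du(x)(\xi)|\le C\|f\|_\infty\int_0^\infty e^{-\lambda t}\,t^{-3/4}\,q(t/2,x,\xi)^{1/2}\,dt .
\end{equation}
So we need lower bounds for the probability of hitting the contact set.

\begin{Lemma}\label{L:hit}
There are $c_1,C_1>0$ with the following property. If $x\in\C$, $\ell=\sqrt s$, $[\xi-2\ell,\xi+2\ell]\subset[0,1]$ and $m=s^{-1/4}(e^{2sA}x)(\xi)$, then $\bar\P_{x,\xi}(\tau\le s)\ge c_1e^{-C_1m^2}$.
\end{Lemma}
\begin{proof}
Let $H=[\xi-\ell,\xi+\ell]$. By scaling there is an absolute $c_0>0$ such that, for $\xi',\xi''\in H$,
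$$p_r(\xi',\xi'')\ge c_0/\ell\quad\text{if }s/2\le r\le s,\qquad (e^{rA}\one_H)(\xi')\ge c_0\quad\text{if }r\le s.$$
The first bound and \eqref{mean} give $\E\int_HZ^x(s,\xi')\,d\xi'\le C(m+1)\ell s^{1/4}$.

Let $Z'=Z^{x,g}$ with $g=-\alpha\one_{[s/2,s]\times H}$. Denote by $\pi(r,\xi'')$ the probability, over both $W$ and $\gamma$, that a Brownian motion started from $\xi''$ at time $r$ meets $\{Z'=0\}$ during $(r,s]$. Let $\bar\pi$ be the average of $\pi$ over $[s/2,s]\times H$, a box of area $s\ell$. Lemma \ref{L:comp}, with $t=s$, gives
$$Z^x(s,\xi')\ge Z^x(s,\xi')-Z'(s,\xi')\ge\alpha e^{-b}\,\bE_{\xi'}\int_0^{\theta(Z')\wedge s/2}\one_H(\gamma_r)\,dr .$$
Integrate over $\xi'\in H$, reverse the time of $\gamma$ and take expectations. We get
$$C(m+1)\ell s^{1/4}\ge\alpha e^{-b}s\ell\,(c_0-\bar\pi).$$
The choice $\alpha=2Ce^b(m+1)s^{-3/4}/c_0$ forces $\bar\pi\ge c_0/2$. By the Markov property at a time $r\in[s/2,s]$, averaged over $r$, a Brownian motion started from $\xi$ at time $0$ meets $\{Z'=0\}$ during $(0,s]$ with probability at least $2c_0\bar\pi\ge c_0^2$.

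Finally $\int\!\!\int g^2=\alpha^2s\ell\le C(m+1)^2$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give $c_0^4\le\bar\P_{x,\xi}(\tau\le s)\,e^{C(m+1)^2}$.
\end{proof}

Set $\psi(\ell)=\sqrt{\ell\log\log(1/\ell)}$ for small $\ell>0$.

\begin{Theorem}\label{T:point}
There are $C_0,c_2,C_2>0$ such that the following holds for $x\in\C$, $\xi\in(0,1)$ and $\lambda>0$. Let $m_k=2^{k/4}(e^{2^{-k}A}x)(\xi)$.
\begin{itemize}
\item[(i)] If $\sum_k\exp(-C_0m_k^2)=\infty$, then for every $f\in B_b(\C)$ the function \eqref{res} satisfies
$$Du(x')(\xi')\to0\quad\text{as }(x',\xi')\to(x,\xi)\text{ in }\C\times(0,1).$$
The series diverges if $x(\xi')\le c_2\psi(|\xi'-\xi|)$ for $\xi'$ near $\xi$. It also diverges for $\sigma$-a.e. $(x,\xi)$.
\item[(ii)] If $x(\xi')\ge C_2\psi(|\xi'-\xi|)$ for $\xi'$ near $\xi$, and $f=\arctan\langle\cdot,e_1\rangle$, then $Du(x)$ is bounded below by a positive constant a.e. in a neighbourhood of $\xi$.
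\end{itemize}
\end{Theorem}
\begin{proof}
\emph{First step: if the series diverges, then $\tau=0$ a.s.} Let $s_k=2^{-k}$, let $(\mathcal F_s)$ be the filtration of $(W,\gamma)$, and let $E_k$ be the event that $Z(r,\gamma_r)=0$ for some $r\in(s_k,2s_k]$. Put $M_k=s_k^{-1/4}(e^{2s_kA}Z(s_k))(\gamma_{s_k})$. By \eqref{mean}, the expectation of $M_k$ is at most $\sqrt2\,m_{k-2}+C$. Hence, for large $k$, the event
$$G_k=\big\{M_k\le4(\sqrt2\,m_{k-2}+C),\ \ 2\sqrt{s_k}\le\gamma_{s_k}\le1-2\sqrt{s_k}\big\}\in\mathcal F_{s_k}$$
has probability at least $1/2$. By the Markov property and Lemma \ref{L:hit},
$$\bar\P_{x,\xi}(E_k\,|\,\mathcal F_{s_k})\ge r_k\one_{G_k},\qquad r_k=c\exp(-C_0m_{k-2}^2),\quad C_0=64C_1 .$$
Since $\sum r_k=\infty$, the series $\sum r_k\one_{G_k}$ diverges with probability at least $1/2$. Otherwise it would be bounded on an event $G$ of probability $1/2+\eps$, while its integral over $G$ is infinite because $\bar\P_{x,\xi}(G\cap G_k)\ge\eps$ for large $k$.

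Now $E_k\in\mathcal F_{s_{k-1}}$. So successive conditioning shows that $\prod_{k=n}^N\one_{E_k^c}\exp(r_k\one_{G_k})$ has expectation at most $1$. Letting $N\to\infty$, we see that $\tau\le2s_n$ for all $n$, a.s. on the event of divergence. Thus $\bar\P_{x,\xi}(\tau=0)\ge1/2$, and Blumenthal's zero--one law gives the claim.

\smallskip
\noindent\emph{Second step: proof of} (i). The function $q(t,\cdot,\cdot)$ is the decreasing limit, as $\delta\downarrow0$, of the probabilities of having no contact during $(\delta,t]$. These are
$$\int_0^1p_\delta(\xi,\xi')\,P_\delta\big[q(t-\delta,\cdot,\xi')\big](x)\,d\xi' ,$$
and they are continuous on $\C\times(0,1)$ by Theorem \ref{T:bel}. So $q(t,\cdot,\cdot)$ is upper semicontinuous. By the first step it vanishes at $(x,\xi)$ for every $t>0$, and the limit relation follows from \eqref{ptw}.

If $x\le c_2\psi(|\cdot-\xi|)$ near $\xi$, then $m_k\le Cc_2\sqrt{\log k}$ for large $k$, and the series diverges provided that $c_2$ is small. Under $\nu_0^\xi$ the mean of $x(\xi')$ is at most $C|\xi'-\xi|^{1/2}$, so that the means of the $m_k$ are bounded. By Fatou's lemma $\liminf m_k<\infty$ a.s., and the series diverges again.

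\smallskip
\noindent\emph{Third step: proof of} (ii). For $(s,\xi')$ near $(0,\xi)$ put $\ell=\max(\sqrt s,|\xi'-\xi|)$. With probability bounded below, a Brownian motion started from $\xi'$ is at a distance between $\ell$ and $3\ell$ from $\xi$ at time $s$. Hence $(e^{sA}x)(\xi')\ge cC_2\psi(\ell)$. By \eqref{gauss} and the Borel--Cantelli lemma along dyadic scales, a.s. $|w(s,\xi')|\le C\psi(\ell)$ for all small $\ell$. If $C_2$ is large, \eqref{path} shows that a.s. $Z^x>0$ on a set $(0,\eps^2]\times[\xi-\eps,\xi+\eps]$, with random $\eps>0$. Since $Df(x)$ is a positive multiple of $e_1$, the assertion follows from \eqref{adj}, \eqref{chain} and \eqref{resgrad}.
\end{proof}

\subsection{Failure of maximal $L^p$ regularity}

Although \eqref{boch} contains no curvature term, its $L^p$ analogue is false even for linear data.

\begin{Theorem}\label{T:Lp}
Let $\Phi=0$, $f=\langle\cdot,e_1\rangle$ and $u=(1-K)^{-1}f$. Then $\int_\C\|\partial_\xi Du\|^p\,d\nu=\infty$ for all sufficiently large $p$.
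\end{Theorem}
\begin{proof}
By \eqref{inter}, $Du=F:=\int_0^\infty e^{-t}S_te_1\,dt$. This function is defined everywhere, bounded, nonnegative and nondecreasing in $x$. It belongs to $\V_0$ by Theorem \ref{T:dom}.

Let $M$ be a large constant and let $\ell$ be small. Choose a nonnegative $h\in C_c^\infty(-\frac14,\frac14)$ such that $h=0$ on $[-\ell,\ell]$, $h(r)\ge M|r|^{1/2}$ for $2\ell\le|r|\le\frac18$, $\|h\|_\infty\le CM$ and $\int(h')^2\le CM^2\log(1/\ell)$. For $\xi\in[\frac13,\frac23]$ put $h_\xi=h(\cdot-\xi)$.

\smallskip
\noindent\emph{First step: $F(h_\xi,\xi')\ge c\ell^{1/4}$ for $\xi'\in[\xi+3\ell,\xi+4\ell]$.} Consider the region of the points $(s,\xi'')$ such that $r=\max(\sqrt s,|\xi''-\xi|)$ lies in $[2\ell,\frac1{32}]$. There $e^{sA}h_\xi\ge cMr^{1/2}$, as in the previous proof. Split the region into at most $\log_2(1/\ell)$ dyadic shells. By \eqref{gauss} we can fix $M$ so large that, on each shell, $w>-cMr^{1/2}$ with probability at least $2^{-1/4}$. These events are increasing in $w$, whose covariance is nonnegative. By Pitt's theorem \cite{Pi} they occur together with probability at least $\ell^{1/4}$. In that case $Z^{h_\xi}\ge e^{sA}h_\xi+w>0$ in the whole region. A Brownian path started from $\xi'$ stays in the region up to time $32^{-2}$ with probability at least $c$, and the claim follows.

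\smallskip
\noindent\emph{Second step: $F$ is small near a contact.} Let $s=\ell^N$ with $N\ge3$, and let
$$B_R=\{(x,\xi):\tfrac13\le\xi\le\tfrac23,\ (e^{2sA}x)(\xi)\le Rs^{1/4}\}.$$
The event $\{x(\xi)\le s^{1/4}\}$ has $\nu$-measure at least $cs^{3/4}$, and given this event the mean of $(e^{2sA}x)(\xi)$ is at most $Cs^{1/4}$. So we can fix $R$ such that $\bar\nu(B_R)\ge cs^{3/4}$. Since $S_s$ is symmetric and sub-Markovian,
$$\int F^2(1-S_s1)\,d\bar\nu\le\int(F-S_sF)F\,d\bar\nu\le s\,\Q(F).$$
By Lemma \ref{L:hit} it follows that $\int_{B_{R+1}}F^2d\bar\nu\le Cs$.

For small $\ell$ the map $T(x,\xi)=(x+h_\xi,\xi)$ sends $B_R$ into $B_{R+1}$. On $\{\frac13\le\xi\le\frac23\}$ it carries $\bar\nu$ to $\varrho_{h_\xi}\bar\nu$, by \eqref{shift}. Now $\nu$ is a weak limit of Brownian bridges conditioned to convex sets \cite{DIM}. So $\langle h_\xi'',x\rangle$ is sub-Gaussian with variance proxy $\|h_\xi'\|^2$ \cite[Ch.~2 and 5]{Le}, and its mean is bounded by $CM$. Therefore $\|\varrho_{h_\xi}\|_{L^{10}(\nu)}\le\ell^{-a}$, with $a$ independent of $\ell$, $\xi$ and $N$. H\"older's inequality gives
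$$\int_{B_R}(F\circ T)^2\,d\bar\nu\le C\ell^{-a}s^{9/10}\le C\ell^2s^{3/4},$$
once $N$ is fixed large enough. Hence $F\circ T\le\ell^{1/2}$ on a subset $B'$ of $B_R$ with $\bar\nu(B')\ge cs^{3/4}$.

\smallskip
\noindent\emph{Third step: conclusion.} For a.e. $(x,\xi)\in B'$, the $H^1_0$ version of $F(x+h_\xi,\cdot)$ is at most $\ell^{1/2}$ at $\xi$. By monotonicity and the first step, it is at least $c\ell^{1/4}$ on $[\xi+3\ell,\xi+4\ell]$. So $x+h_\xi$ belongs to $E=\{x:\|\partial_\xi F(x)\|\ge c\ell^{-1/4}\}$. Using H\"older's inequality again, $cs^{3/4}\le\ell^{-a}\nu(E)^{9/10}$. Thus $\nu(E)\ge\ell^{a'}$ for a fixed $a'$ and all small $\ell$, and the integral in the statement diverges for $p>4a'$.
\end{proof}

\section{Applications}

\subsection{Measurable drifts and Hamilton--Jacobi equations}

Let $H:\C\times X\to\R$ be Borel, with $H(\cdot,0)$ bounded and $|H(x,p)-H(x,p')|\le\beta\|p-p'\|$. Consider
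\begin{equation}\label{HJ}
\lambda u-Ku=H(x,Du),\qquad\lambda>\pi\beta^2 .
\end{equation}
This includes the Kolmogorov equation of \eqref{spde} with an additional bounded Borel drift, and the Bellman equation for the control of \eqref{spde} by a bounded force. Denote by $R_\lambda f$ the function \eqref{res}. By \eqref{resgrad}, $f\mapsto H(\cdot,DR_\lambda f)$ is a contraction of $B_b(\C)$. So \eqref{HJ} has a unique solution of the form $R_\lambda f$ with $f\in B_b(\C)$. This solution is differentiable at every point of $\C$, it has the regularity of Theorem \ref{T:dom}, and it satisfies the boundary condition of Theorem \ref{T:point}(i).

\subsection{The spectral gap}

Let $\lambda_1$ be the spectral gap of $-K$. By \eqref{contr}, $\lambda_1\ge a_1=\pi^2/2$. We claim that
$$\lambda_1=\Lambda:=\inf\big\{\Q_\Phi(F):F\in\V,\ \tr F=0,\ \|F\|_{L^2(\bar\nu)}=1\big\}>\frac{\pi^2}2 .$$
So the gap is a principal Dirichlet eigenvalue, and the wall strictly accelerates relaxation even when $\Phi=0$.

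Indeed, \eqref{inter} gives $\mathcal E(P_tu,P_tu)\le e^{-2\Lambda t}\mathcal E(u,u)$, whence $\lambda_1\ge\Lambda$. Conversely, \eqref{inter} with $u=\langle\cdot,e_1\rangle$ gives $\|S_te_1\|_{L^2(\bar\nu)}\le e^{-\lambda_1t}$. By positivity, the same rate of decay holds for all $F$ with $|F|$ bounded by a multiple of $e_1$. These form a dense set, so $\Lambda\ge\lambda_1$.

Finally, $a_1$ is a simple isolated eigenvalue at the bottom of the spectrum of $(\Q,\V)$, with eigenfunction $e_1$. If $\Lambda=a_1$, a minimizing sequence would have a subsequence converging in $\V$ to $\pm e_1$. This is impossible by Proposition \ref{P:trace}, because $\tr e_1\ne0$.

\end{document}
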